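\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\begin{proof}[\bf Proof]}{\end{proof}}
\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\df}{\operatorname{def}}

\title{Asymptotic enumeration of graphs with a perfect matching by vertices and edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count asymptotically the graphs with $n$ vertices and $m$ edges that contain a perfect matching. The formula holds from $m-n/2\to\infty$ up to and beyond the Erd\H os--R\'enyi threshold, except at a phase transition at $m\sim n$, where we obtain the exponential order. We then find the large deviation rate function of the matching number of $\cG(n,c/n)$, for both tails and every $c>0$.
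\end{abstract}

\section{Introduction}

Having a {\em perfect matching}, a set of disjoint edges covering all the vertices, is among the most studied properties of a graph. For even $n$, let $M(n,m)$ be the number of labelled simple graphs with $n$ vertices and $m$ edges that have one. Let $P(n,p)$ be the probability that the binomial random graph $\cG(n,p)$ has one, and put $N=\binom n2$.

Erd\H os and R\'enyi~\cite{ER} proved that $M(n,m)/\binom Nm\to\exp(-e^{-\alpha})$ when $2m/n-\log n\to\alpha\in(-\infty,\infty]$. This determines $M(n,m)$ asymptotically at and above the threshold. Below it, pairs consisting of a graph and one of its perfect matchings are easy to count, but a graph can belong to exponentially many pairs. To our knowledge, not even the exponential order of $P(n,c/n)$ has been determined for general constant $c$. Here we determine both $M(n,m)$ and $P(n,p)$ to within a factor $1+o(1)$, away from one critical density.

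Some functions of a parameter $\theta>0$ are needed. For $\theta>1$, define $\la>0$, $a$ and $b$ by
\[
a=\frac{\la}{e^\la-1},\qquad b=\frac{\la e^\la}{e^\la-1},\qquad \theta=\la+ab,
\]
and for $\theta\le1$ put $\la=0$ and $b=\sqrt\theta$. In both cases let
\[
\beta=b^2-\la^2,\qquad d(\theta)=\theta+\frac\beta\theta,\qquad I(\theta)=\log\frac b\theta+\frac{\beta}{2\theta}.
\]
We will see that $d$ increases continuously from $1$ to $\infty$, with $d(1)=2$. Finally, let
\[
K(\theta)=\begin{cases}
\sqrt2\,(1-\theta)^{1/4}e^{\theta/4}&\text{if }\theta<1,\\[1mm]
\displaystyle\left(\frac{1-a}{1+a}\right)^{1/4}\left(\frac{\theta(1-ab)}{\la+ab(2-a-b)}\right)^{1/2}e^{\beta/4}&\text{if }\theta>1.
\end{cases}
\]

\begin{thm}\label{t:main}
Fix $\eps>0$, let $n\to\infty$ through even values, and define $\theta$ by $d(\theta)=2m/n$. Uniformly for $m-n/2\to\infty$, $m=O(n\log n)$ and $|m-n|\ge\eps n$,
\begin{equation}\label{eq:main}
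M(n,m)\sim\frac{K(\theta)\,e^{-\theta/2-\theta^2/4-\beta/2}}{\sqrt{\pi n\theta d'(\theta)}}
\left(\frac{n}{e\theta}\right)^{m}\left(\frac{\theta e^\theta}{b}\right)^{n}.
\end{equation}
If $m\sim n$, the same formula holds with the first fraction replaced by $e^{o(n)}$.
\end{thm}

Most of the work goes into the corresponding statement for $\cG(n,p)$.

\begin{thm}\label{t:gnp}
Fix $\eps>0$ and let $n\to\infty$ through even values. Uniformly for $0<\theta=O(\log n)$ with $|\theta-1|\ge\eps$,
\[
P(n,\theta/n)\sim K(\theta)\,e^{-nI(\theta)}.
\]
If $\theta\to1$, then $P(n,\theta/n)=e^{-nI(1)+o(n)}$.
\end{thm}

\paragraph{Note.}
The expected number of perfect matchings exceeds $P(n,\theta/n)$ by a constant factor for fixed $\theta<1$, and by an exponential factor for fixed $\theta>1$. Thus graphs with a perfect matching undergo a phase transition at average degree $2$. We do not determine the subexponential factor at the transition itself.

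\medskip

Formulae of this kind are known for connected graphs~\cite{BCM,PW2}, for 2-connected graphs~\cite{KSW} and for strongly connected digraphs~\cite{PGW}. Our plan resembles the one that P\'erez-Gim\'enez and Wormald~\cite{PGW} used for digraphs, which builds on the work of Pittel and Wormald~\cite{PW1,PW2}. One passes to a reduced graph in which the global property follows, with high probability, from a minimum degree condition and the absence of certain short cycles. The reduced graphs are counted using truncated Poisson degrees, and the removed vertices are then put back.

For matchings, the appropriate reduction is the leaf removal of Karp and Sipser~\cite{KS}, and the relevant cycles were identified by Frieze and Pittel~\cite{FP}. The difficulty lies in the last step. The removed part is not a union of paths or trees, and it contains a constant proportion of the vertices when $m=O(n)$. We count it exactly by inclusion-exclusion, and then show that the resulting alternating series is the exponential of a series with positive coefficients.

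Theorem~\ref{t:gnp} also gives access to all other values of the matching number $\nu$. Put $f(x)=e^x-1-x$. For $c>0$, let $\cR_c$ be the set of pairs $(\alpha,\delta)$ with $0\le\alpha\le\delta$ and $\alpha+\delta\le1$ such that
\begin{equation}\label{eq:adm}
\alpha f(c\delta z)\le\delta f(c\delta)\big(z+(1-z)\log(1-z)\big)\qquad\text{for all }z\in[0,1].
\end{equation}
Writing $\gamma=1-\alpha-\delta$, and defining boundary values by continuity, let
\[
F_c(\alpha,\delta)=\alpha\log\frac{e^{-c\delta}f(c\delta)}{\alpha}-\delta\log\delta-\gamma\log\gamma-\frac{c\delta^2}2-c\delta\gamma-\gamma I(c\gamma).
\]

\begin{thm}\label{t:ldp}
For each $c>0$, the proportion $1-2\nu(\cG(n,c/n))/n$ of unmatched vertices satisfies the large deviation principle on $[0,1]$ with speed $n$ and rate function
\[
J_c(x)=-\max\{F_c(\alpha,\alpha+x):(\alpha,\alpha+x)\in\cR_c\}.
\]
\end{thm}

The law of large numbers for $\nu(\cG(n,c/n))$ is due to Karp and Sipser~\cite{KS}. The central limit theorem was completed by Glasgow, Kwan, Sah and Sawhney~\cite{GKSS}, after work of Pittel and of Krea\v ci\'c. The existence of a large deviation principle can be deduced from the results of Bordenave and Caputo~\cite{BC} and of Bordenave, Lelarge and Salez~\cite{BLS}. That route expresses the rate as an infimum over laws of infinite rooted trees. The content of Theorem~\ref{t:ldp} is the evaluation of the rate, as the maximum of an explicit function of one real variable.

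\section{Basics and notation}

Throughout, $q=1-p$. To prove a uniform estimate it is enough to treat sequences along which $\theta$ has a finite or infinite limit, and we do so without further comment.

\subsection{Truncated Poisson degrees}

For $x>0$ let $a=a(x)=x/(e^x-1)$ and $b=b(x)=a+x=ae^x$. Then
\[
a<1<b,\qquad ab=\frac{(x/2)^2}{\sinh^2(x/2)}<1,\qquad xa'=a(1-b),\qquad xb'=b(1-a).
\]
Define
\begin{align*}
\Delta&=1-2a+ab=(1-a)+a(b-1),\\
L&=x+ab(2-a-b)=x(1-ab)+2ab(1-a).
\end{align*}
Both are positive, and $(x(1-a))'=\Delta$ and $(x+ab)'=L/x$. Hence $x(1-a)$ increases from $0$ to $\infty$, and $x+ab$ increases from $1$ to $\infty$. In particular $\la$ is well defined. We also have
\begin{equation}\label{eq:diff}
(x+ab)-x(1-a)=2ab-a^2=b^2-x^2<2.
\end{equation}
For $\theta>1$, the derivatives of $\log b$ and $\beta$ with respect to $\theta$ are $(1-a)/L$ and $2(\beta-ab^2)/L$, evaluated at $x=\la$. It follows that
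\begin{equation}\label{eq:Iprime}
I'(\theta)=-\frac{\beta}{2\theta^2},\qquad \theta d'(\theta)=\theta-\frac\beta\theta+\frac{2(\beta-ab^2)}L.
\end{equation}
As $\theta\to\infty$ we have $\beta\sim2\theta^2e^{-\theta}$, $I(\theta)\sim e^{-\theta}$, $K(\theta)\to1$ and $d'(\theta)\to1$.

A Poisson variable of parameter $y$, conditioned to be at least $2$, has probability generating function $f(yz)/f(y)$. Its mean is $y/(1-a)$ and the ratio of its variance to its mean is $(1-ab)/(1-a)$, with $a$ and $b$ evaluated at $y$. Part~(a) of the next lemma is due to Pittel and Wormald~\cite{PW1}, and part~(b) to Frieze and Pittel~\cite{FP}.

\begin{lem}\label{l:known}
Fix $\eps>0$, and let $k\to\infty$ with $(1+\eps)k\le\ell=O(k\log k)$. Define $y$ by $y/(1-a(y))=2\ell/k$, and evaluate $a$ and $b$ at $y$.
\begin{itemize}
\item[(a)] The number of graphs with $k$ vertices, $\ell$ edges and minimum degree at least $2$ is asymptotic to
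\[
(2\ell-1)!!\,\frac{f(y)^k}{y^{2\ell}}\left(\frac{1-a}{4\pi\ell(1-ab)}\right)^{1/2}e^{-b/2-b^2/4}.
\]
\item[(b)] For even $k$, the proportion of these having a perfect matching is asymptotic to the proportion having no isolated odd cycle, namely
\[
\exp\bigg(-\sum_{i\ge3\ \rm odd}\frac{a^i}{2i}\bigg)=\left(\frac{1-a}{1+a}\right)^{1/4}e^{a/2}.
\]
\end{itemize}
\end{lem}

For all $k$, $\ell$ and $y>0$, the number of graphs in~(a) is at most $(2\ell-1)!!\,f(y)^ky^{-2\ell}$. Indeed, the pairing model shows that at most $(2\ell-1)!!/\prod_i d_i!$ graphs have degrees $d_1,\ldots,d_k$.

\subsection{Trees and connected graphs}

For $0\le\zeta\le1/e$, let $T=T(\zeta)=\sum_{i\ge1}i^{i-1}\zeta^i/i!$, so that $Te^{-T}=\zeta$ and $T\le1$. The exponential generating functions of trees and of connected unicyclic graphs are
\[
U=T-\frac{T^2}2\qquad\text{and}\qquad V=-\frac12\log(1-T)-\frac T2-\frac{T^2}4.
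\]
We have $\zeta U'=T$ and $\zeta T'=T/(1-T)$.

Let $Q_i(y)=\sum_H(y-1)^{|E(H)|-i+1}$, summed over the connected graphs $H$ on $\{1,\ldots,i\}$. The exponential formula gives
\begin{equation}\label{eq:log}
\log\sum_{i\ge0}y^{\binom i2}\frac{(-z)^i}{i!}=-\sum_{i\ge1}(1-y)^{i-1}Q_i(y)\frac{z^i}{i!}.
\end{equation}
Mallows and Riordan~\cite{MR} showed that $Q_i$ counts trees by inversions, so its coefficients are nonnegative. Since $Q_i(1)=i^{i-2}$ and $Q_i$ has degree at most $i^2$, its $r$-th derivative lies between $0$ and $i^{2r}i^{i-2}$ on $[0,1]$. Consequently the series
\[
U_\eta(\zeta)=\sum_{i\ge1}Q_i(1-\eta)\frac{\zeta^i}{i!}
\]
is at most $U(\zeta)$, and tends to $U(\zeta)$ uniformly on $[0,1/e]$ as $\eta\downarrow0$. For $\zeta$ bounded away from $1/e$, Taylor's theorem gives moreover
\begin{equation}\label{eq:Ueta}
U_\eta=U-\eta V+O(\eta^2),\qquad \zeta U_\eta'=T+O(\eta).
\end{equation}

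\section{Asymptotic enumeration of cores}

By a {\em core} we mean a graph that has a perfect matching and minimum degree at least $2$. The graph with no vertices counts as a core. Let $C_k$ be the probability that $\cG(k,p)$ is a core. Given $\ka>0$, define $x=x(\ka)$ by $\ka=x(1-a(x))$, and put
\begin{align*}
\Gamma(\ka)&=\ka\log f(x)-\frac{x^2}2-\frac{\ka^2}2,\\
A_1(\ka)&=\left(\frac{1-a}{1+a}\right)^{1/4}\left(\frac{1-a}{\Delta}\right)^{1/2}
\exp\left(\frac{x^2-x+\ka}{2}-\frac{\ka^2+b^2}4\right),
\end{align*}
with $a$, $b$ and $\Delta$ evaluated at $x$. Set $\Gamma(0)=0$. Note that $\ka<x<\ka+1$, and that $A_1(\ka)\to1$ as $\ka\to\infty$.

\begin{lem}\label{l:cores}
Let $p=\theta/n$ with $1\le\theta=O(\log n)$, let $k\le n$ be even, and put $\ka=kp$. Fix $\eps>0$. The following hold uniformly in $k$.
\begin{itemize}
\item[(a)] $C_k\le\exp\big((\Gamma(\ka)+o(1))/p\big)$.
\item[(b)] If $k\ge\eps n$, then $C_k\sim A_1(\ka)e^{\Gamma(\ka)/p}$.
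\item[(c)] If $k\ge\eps n$, there are $\ell_0$ and $\sigma=\Theta(\sqrt{n\theta})$ such that, uniformly in $\ell$, the graph $\cG(k,p)$ conditioned to be a core has $\ell$ edges with probability $\big(e^{-(\ell-\ell_0)^2/2\sigma^2}+o(1)\big)/\sqrt{2\pi\sigma^2}$.
\end{itemize}
\end{lem}

\begin{pf}
We may assume $k>0$. For real $\ell\ge k$ put
\[
h(\ell)=\ell\log(2\ell p/e)+\inf_{y>0}\big(k\log f(y)-2\ell\log y\big).
\]
Since $(2\ell-1)!!\sim\sqrt2(2\ell/e)^\ell$, cores with $\ell$ edges contribute $O\big(q^{\binom k2-\ell}e^{h(\ell)}\big)$ to $C_k$. For $\ell>k$ the infimum is attained at the $y$ of Lemma~\ref{l:known}, and with $a$, $b$ and $\Delta$ evaluated there,
\[
\frac{d\log y}{d\ell}=\frac{1-a}{\ell(1-ab)},\qquad h'(\ell)=\log\frac{2\ell p}{y^2},\qquad h''(\ell)=-\frac{\Delta}{\ell(1-ab)}\le-\frac1\ell.
\]
So $h$ is greatest where $y=x$, that is, at $\ell_0=x^2/2p$. We have $ph(\ell_0)=\Gamma(\ka)+\ka^2/2$ and
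\begin{equation}\label{eq:htail}
h(\ell)\le h(\ell_0)-\big(\ell\log(\ell/\ell_0)-\ell+\ell_0\big).
\end{equation}
Maximising over $\ell$ gives $q^{-\ell}e^{h(\ell)}\le e^{h(\ell_0)+\ell_0p/q}=e^{h(\ell_0)+O(\theta^2)}$. There are at most $n^2$ values of $\ell$, and
\[
q^{\binom k2}\sim\exp\left(-\frac{\ka^2}{2p}+\frac\ka2-\frac{\ka^2}4\right).
\]
This proves~(a).

Now let $k\ge\eps n$, so that $x=\Theta(\theta)$ and $\ell_0=\Theta(n\theta)$. By~\eqref{eq:htail}, the terms with $|\ell-\ell_0|>n^{3/5}$ contribute a total of $O\big(\exp(\Gamma(\ka)/p-n^{1/6})\big)$. For the other terms, $y=x+O(n^{-2/5})$ and $q^{-\ell}\sim e^{x^2/2}$, and Lemma~\ref{l:known} applies. Putting $\sigma^2=-1/h''(\ell_0)=\ell_0(1-ab)/\Delta$, we find that each of them equals
\[
(1+o(1))\frac{A_1(\ka)e^{\Gamma(\ka)/p}}{\sqrt{2\pi\sigma^2}}\exp\left(-(1+o(1))\frac{(\ell-\ell_0)^2}{2\sigma^2}\right).
\]
Summing over $\ell$ gives (b), and (c) follows.
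\end{pf}

\section{Restoring the leaves}

Suppose that $G$ has a perfect matching $\cM$. Repeatedly delete a leaf together with its neighbour, until no leaf remains. Each deleted pair is an edge of $\cM$, so what remains is a core. Its vertex set contains every union of edges of $\cM$ that induces minimum degree at least $2$, because no pair in such a union can be the first of them to be deleted. So the outcome does not depend on the order of the deletions. We call it {\em the core of $G$}.

Let $P_{n,k}$ be the probability that $\cG(n,p)$ has a perfect matching and a core with $k$ vertices. Define
\begin{equation}\label{eq:Psi}
\Psi_k(\zeta)=\frac1p\sum_{i\ge1}\Big(Q_i(q)-\tfrac12q^{ki}(1-p/2)^{i-1}Q_i(q^2)\Big)\frac{\zeta^i}{i!}.
\end{equation}
Its coefficients are positive, since $0<Q_i(q^2)\le Q_i(q)$.

\begin{prop}\label{p:exact}
For even $k$ and $n=k+2j$,
\[
P_{n,k}=\frac{n!}{k!}\,p^{2j}q^{j(j-1)+jk}\,C_k\,[\zeta^j]e^{\Psi_k(\zeta)}.
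\]
\end{prop}

The inclusion-exclusion below is modelled on Robinson's enumeration of acyclic digraphs by their sources, in the form developed for 2-SAT formulae by Dovgal, de Panafieu and Ravelomanana~\cite{DPR}.

\begin{pf}
Take a set $S$ of $k$ vertices and a perfect matching $\cM'$ of the other $2j$. Call a graph $G\supseteq\cM'$ {\em reducible} if the edges of $\cM'$ can be ordered so that each has an end of degree $1$ once the ends of the earlier ones are deleted. This does not depend on $G[S]$. Let $R_j$ be the probability that $\cG(n,p)$ is reducible, given that it contains $\cM'$. A graph counted by $P_{n,k}$ is reducible, with $G[S]$ a core, for exactly one pair $(S,\cM')$, and no other graph has such a pair. Hence
\begin{equation}\label{eq:PR}
P_{n,k}=\frac{n!}{k!\,2^jj!}\,p^jC_kR_j.
\end{equation}

Consider the sum of $(-1)^{|X|}$ over all sets $X$ of leaves outside $S$ that contain at most one end of each edge of $\cM'$. It vanishes if some edge of $\cM'$ has exactly one end that is a leaf. In a reducible graph, the first edge of the ordering that is not an isolated edge of $G$ is of this kind. If all edges of $\cM'$ are isolated, the sum is $(-1)^j$.

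A given set $X$ of size $i$ consists of leaves if and only if $\binom i2+i(i-1)+i(2j-2i+k)$ specified pairs are non-edges. In that case $G$ is reducible if and only if it is reducible after $X$ and its partners are deleted. So, multiplying the sum by the indicator of reducibility and taking expectations,
\[
\sum_{i=0}^j\binom ji(-2)^iq^{\binom i2+i(i-1)+i(2j-2i+k)}R_{j-i}=(-1)^jq^{2j(j-1)+2jk}.
\]
Keep $k$ fixed and put $r_j=R_jq^{-j(j-1)-jk}/(2^jj!)$. These equations then say that
\[
\sum_{i\ge0}q^{\binom i2}\frac{(-z)^i}{i!}\cdot\sum_{j\ge0}r_jz^j=\sum_{j\ge0}(q^2)^{\binom j2}\frac{(-q^kz/2)^j}{j!}.
\]
Applying~\eqref{eq:log} with $y=q$ and $y=q^2$ gives $\sum_jr_jz^j=e^{\Psi_k(pz)}$. The proposition now follows from~\eqref{eq:PR}.
\end{pf}

\section{Supercritical case: $\theta>1$}

In this section $p=\theta/n$ with $1+\eps\le\theta=O(\log n)$. If $\theta-\log n\to\infty$, both sides in Theorem~\ref{t:gnp} tend to $1$, by~\cite{ER}. So until further notice we assume that
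\begin{equation}\label{eq:range}
\theta\le\log n+\tfrac12\log\log n,\qquad\text{which implies}\qquad\beta/p\to\infty.
\end{equation}

We first identify the exponential order of $P_{n,k}$ as a function of $\ka=kp$. For $0\le\ka<\theta$ and $0<\zeta\le1/e$, write $s=T(\zeta)$ and $t=T(\zeta e^{-\ka})\le se^{-\ka}$, and let
\[
g_\ka(\zeta)=U(\zeta)-\frac12U(\zeta e^{-\ka})-\frac{\theta-\ka}2\log\zeta.
\]
Then $2\zeta g_\ka'(\zeta)=2s-t-(\theta-\ka)$. This increases with $\zeta$, because $2s-t$ is a power series with positive coefficients. So $g_\ka$ has a unique minimiser $\zeta(\ka)$ in $(0,1/e]$. From now on $s$ and $t$ are evaluated there. Put
\begin{align*}
\Phi(\ka)&=\theta\log\theta-\theta-\ka\log\ka+\ka-\frac{\theta^2-\ka^2}4+\Gamma(\ka)+g_\ka(\zeta(\ka)),\\
v&=\frac s{1-s}-\frac{t}{2(1-t)}\qquad(\text{when }s<1).
\end{align*}
At $\ka=\theta$ we use the limiting values $s=t=g_\ka=0$. Let $\ka_0=\la(1-a(\la))$, which equals $\theta-\beta$ by~\eqref{eq:diff}.

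\begin{lem}\label{l:Phi}
The function $\Phi$ is strictly increasing on $[0,\ka_0]$ and strictly decreasing on $[\ka_0,\theta]$. At $\ka_0$ we have $x=\la$, $s=ab$, $t=a^2$,
\begin{equation}\label{eq:atmax}
\Phi=-\theta I(\theta)\qquad\text{and}\qquad-4v\Phi''=\frac{L}{\la\Delta(1-a^2)}.
\end{equation}
Moreover, for a sufficiently small constant $\rho>0$ and large $n$:
\begin{itemize}
\item[(a)] if $|\ka-\ka_0|\le2\rho$ and $\ka<\theta$, then $\ka\ge\rho\theta$, $s\le1-\rho$ and $\Phi''<0$;
\item[(b)] if $|\ka-\ka_0|\le\rho\beta$, then $s$, $v$ and $-1/\Phi''$ are $\Theta(\beta)$, and they are asymptotic to their values at $\ka_0$ when $\ka-\ka_0=o(\beta)$.
\end{itemize}
\end{lem}

\begin{pf}
Evaluate $a$, $b$ and $\Delta$ at $x=x(\ka)$. Since $x$ is a stationary point of $\ka\log f(x)-x^2/2$ and $\zeta(\ka)$ is a unique minimiser, both may be held fixed when $\Phi$ is differentiated. Using $f(x)=\ka/a$ and $\log t=\log\zeta-\ka+t$, we get
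\[
\Phi'(\ka)=\frac12\log\frac t{a^2}.
\]
Consider $\zeta^*=abe^{-ab}<1/e$. We have $T(\zeta^*)=ab$ and $\zeta^*e^{-\ka}=a^2e^{-a^2}$, so $T(\zeta^*e^{-\ka})=a^2$. By~\eqref{eq:diff}, $2\zeta^*g_\ka'(\zeta^*)=x+ab-\theta$, which has the sign of $x-\la$. Hence $\zeta(\ka)-\zeta^*$ has the sign of $\la-x$, and so do $t-a^2$ and $\Phi'(\ka)$. This gives the monotonicity and the values of $s$ and $t$ at $\ka_0$.

At $\ka_0$ we thus have
\begin{equation}\label{eq:rel}
\theta=\la+s,\qquad\ka_0=\la-s+t,\qquad\beta=b^2-\la^2=2s-t.
\end{equation}
Substituting also $\log a=\log b-\la$ and $\log\zeta=2\log b-\la-s$ gives
\[
\Phi(\ka_0)=\theta\log\frac\theta b-\frac\beta2-\frac{(\theta-\la)^2+(\ka_0-\la)^2}{4}+\frac{s^2+(s-t)^2}4=-\theta I(\theta).
\]
Wherever $s<1$ we have $2s-t=\theta-\ka$. Differentiating this determines $dt/d\ka$, and leads to
\begin{equation}\label{eq:second}
-\Phi''(\ka)=\frac{1+s}{4v(1-s)(1-t)}-\frac{b-1}{x\Delta}.
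\end{equation}
At $\ka_0$ the first denominator is $2(2ab-a^2-a^3b)$. So the second part of~\eqref{eq:atmax} follows from the polynomial identity
\[
(1+ab)x\Delta-2(b-1)(2ab-a^2-a^3b)=(1-ab)L,\qquad\text{where }x=b-a.
\]

If $\theta$ has a finite limit, (a) and (b) follow from~\eqref{eq:atmax} by continuity. If $\theta\to\infty$, then $\beta\to0$ and we only need to consider $\theta-\ka\le3\rho$. There $t=o(s)$ and $s\sim(\theta-\ka)/2$, and~\eqref{eq:second} gives $-\Phi''\sim(1+s)/(4s)-1$. Both statements follow.
\end{pf}

To describe the subexponential factor, define
\[
A(\ka)=A_1(\ka)\sqrt{\frac{\theta(1-s)}{\ka(1-t)}}\,
\exp\left(\frac{\theta-\ka+s-t}2-\frac{\theta^2-\ka^2}8+\frac{t\ka+s^2}4-\frac{t^2}8\right).
\]

\begin{lem}\label{l:terms}
Uniformly for even $k\le n$, with $\ka=kp$,
\begin{itemize}
\item[(a)] $P_{n,k}\le\exp\big((\Phi(\ka)+o(1))/p\big)$;
\item[(b)] $P_{n,k}=O(e^{\Phi(\ka)/p})$ if $|\ka-\ka_0|\le2\rho$;
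\item[(c)] $P_{n,k}\sim A(\ka)\sqrt{p/(2\pi v)}\;e^{\Phi(\ka)/p}$ if $|\ka-\ka_0|\le\rho\beta$.
\end{itemize}
\end{lem}

\begin{pf}
We estimate the factors in Proposition~\ref{p:exact}, where $j=(\theta-\ka)/2p$. Lemma~\ref{l:cores} deals with $C_k$, and with the case $j=0$. Next,
\begin{align*}
\frac{n!}{k!}p^{2j}&\sim\sqrt{\theta/\ka}\;e^{(\theta\log\theta-\theta-\ka\log\ka+\ka)/p}\qquad(k\to\infty),\\
q^{j(j-1)+jk}&\sim\exp\left(-\frac{\theta^2-\ka^2}{4p}+\frac{\theta-\ka}2-\frac{\theta^2-\ka^2}8\right).
\end{align*}
The first exponential is correct to within a factor $O(\sqrt n)$ for all $k$. The sum of the last two terms in the second exponent is bounded above.

Take $\zeta=\zeta(\ka)$. Let $Y_1,Y_2,\ldots$ be independent Poisson variables whose means are the successive terms of~\eqref{eq:Psi}, and let $Y=\sum_iiY_i$. Then
\begin{equation}\label{eq:coef}
[z^j]e^{\Psi_k(z)}=\zeta^{-j}e^{\Psi_k(\zeta)}\,\pr(Y=j).
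\end{equation}
Also
\begin{equation}\label{eq:split}
\Psi_k(\zeta)=\frac{U_p(\zeta)}p-\frac{U_{2p-p^2}\big(\zeta q^k(1-p/2)\big)}{p(2-p)}.
\end{equation}
Since $U_\eta\to U$ uniformly,~\eqref{eq:coef} is at most $\exp((g_\ka(\zeta)+o(1))/p)$. This proves~(a).

In the range of~(b), $\zeta e^{-\ka}$ is bounded away from $1/e$, and
\[
q^k(1-p/2)=e^{-\ka}\big(1-p(\ka+1)/2+O(p^2\theta^2)\big).
\]
By~\eqref{eq:Ueta}, the term subtracted in~\eqref{eq:split} is
\[
\frac{U(\zeta e^{-\ka})}{2p}-\frac{t\ka}4-\frac{t^2}8-V(\zeta e^{-\ka})+o(1).
\]
All terms here but the first are bounded. As $U_p\le U$, we obtain~(b).

In the range of~(c) we have in addition $U_p(\zeta)/p=U(\zeta)/p-V(\zeta)+o(1)$, so it remains to show that $\pr(Y=j)\sim\sqrt{p/(2\pi v)}$. By~\eqref{eq:Ueta}, $\ex Y=(s-t/2)/p+O(1)=j+O(1)$. The means of the $Y_i$ are dominated by a geometric sequence with first term $O(\zeta/p)$ and ratio bounded away from $1$. Taking limits term by term, $Y$ has variance $(1+o(1))v/p$ and third cumulant $O(v/p)$. Here $v/p\to\infty$ by~\eqref{eq:range}, so $Y$ is asymptotically normal. Moreover $\ex Y_1\ge\zeta/2p=\Omega(v/p)$, so the characteristic function of $Y$ at $\xi\in[-\pi,\pi]$ has modulus at most $\exp(-\Omega(\xi^2v/p))$. Fourier inversion and dominated convergence give the required estimate.
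\end{pf}

\begin{proof}[\bf Proof of Theorem~\ref{t:gnp} for $\theta\ge1+\eps$]
We sum $P_{n,k}$ over even $k$, so that $\ka$ moves in steps of $2p$. Note that $\Phi(\ka_0)/p=-nI(\theta)$.

For $\rho\beta\le|\ka-\ka_0|\le2\rho$, Lemma~\ref{l:Phi}(b) and concavity give $\Phi(\ka)\le\Phi(\ka_0)-\Omega(|\ka-\ka_0|)$. By Lemma~\ref{l:terms}(b), these terms contribute $O(e^{-nI(\theta)-\Omega(\beta/p)})$. Further out, $\Phi(\ka)\le\Phi(\ka_0)-\Omega(1)$ by monotonicity, and Lemma~\ref{l:terms}(a) gives
\begin{equation}\label{eq:far}
\sum_{|\ka-\ka_0|>2\rho}P_{n,k}\le e^{-nI(\theta)-\Omega(1/p)}.
\end{equation}

For $|\ka-\ka_0|\le\rho\beta$ we have $A(\ka)=\Theta(1)$, and $A(\ka)\sim A(\ka_0)$ if $\ka-\ka_0=o(\beta)$. This is continuity when $\theta$ is bounded, and otherwise $A(\ka)\to1$ throughout the range. The peak of $e^{\Phi/p}$ has width of order $\sqrt{p\beta}$, which is much larger than $p$ and much smaller than $\beta$. Laplace's method therefore yields
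\[
P(n,p)\sim\frac{A(\ka_0)}{\sqrt{-4v\Phi''(\ka_0)}}\,e^{-nI(\theta)},
\]
with $v$ evaluated at $\ka_0$. By~\eqref{eq:rel}, the arguments of the exponentials in the definitions of $A_1$ and $A$ add up to $\beta/4$. By~\eqref{eq:atmax}, the quantities under square roots multiply to
\[
\frac{1-a}{\Delta}\cdot\frac{\theta(1-ab)}{\la(1-a)(1-a^2)}\cdot\frac{\la\Delta(1-a^2)}{L}=\frac{\theta(1-ab)}L.
\]
So the prefactor is $K(\theta)$.
\end{proof}

To fix the number of edges, we prove a central limit theorem for it and make this local using the randomness inside the core. Such smoothing arguments were used for connected hypergraphs by Behrisch, Coja-Oghlan and Kang~\cite{BCK}.

\begin{proof}[\bf Proof of Theorem~\ref{t:main} for $m\ge(1+\eps)n$]
For now, let $\theta$ be bounded away from $1$ and satisfy~\eqref{eq:range}, with no reference to $m$. Let $X$ be the number of edges of $\cG(n,p)$ conditioned to have a perfect matching. For real $h$,
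\[
\ex e^{hX}=(q+pe^h)^N\,\frac{P(n,p')}{P(n,p)},\qquad p'=\frac{pe^h}{q+pe^h}.
\]
Take $h=y/\sqrt{n\theta}$ with $y$ fixed, so that $np'=\theta e^h+o(1/n)$. Put $\chi(h)=\theta e^h/2-I(\theta e^h)$, and note that $\chi'(h)=d(\theta e^h)/2$ by~\eqref{eq:Iprime}. Theorem~\ref{t:gnp} gives
\[
\log\ex e^{hX}=n(\chi(h)-\chi(0))+o(1)=\frac{nd(\theta)}2h+\frac{d'(\theta)}4y^2+o(1).
\]
Hence $(X-nd(\theta)/2)/\sqrt{n\theta}$ converges, with all moments, to a centred normal variable of variance $\lim d'(\theta)/2$.

Now condition on the vertex set $S$ of the core and on all edges not inside $S$. The graph on $S$ is then $\cG(|S|,p)$ conditioned to be a core. By~\eqref{eq:far}, $|S|\ge\rho n$ with probability $1-e^{-\Omega(1/p)}$. So Lemma~\ref{l:cores}(c) applies, with two consequences.

First, $X$ has variance $\Omega(n\theta)$. Thus $d'(\theta)>0$ for every $\theta>1$. As $d$ is continuous and $d(\theta)=\theta+1$ for $\theta\le1$, the equation $d(\theta)=2m/n$ has a unique root, which we use from here on.

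Second, uniformly in the integer $i$,
\[
|\pr(X=m+i)-\pr(X=m)|=O\big(|i|/(n\theta)\big)+o\big(1/\sqrt{n\theta}\big).
\]
Average over $|i|\le\eta\sqrt{n\theta}$, apply the central limit theorem, and let $\eta\to0$. This gives $\pr(X=m)\sim(\pi n\theta d'(\theta))^{-1/2}$, or equivalently
\begin{equation}\label{eq:depois}
M(n,m)\,p^mq^{N-m}\sim\frac{K(\theta)e^{-nI(\theta)}}{\sqrt{\pi n\theta d'(\theta)}}.
\end{equation}

If~\eqref{eq:range} fails, then $M(n,m)\sim\binom Nm$ by~\cite{ER}, and $m-Np=O(\log n)$. Both sides of~\eqref{eq:depois} are then asymptotic to $(\pi n\theta)^{-1/2}$, so it still holds. Finally, since $2m/n=\theta+\beta/\theta$,
\[
q^{m-N}\sim\exp\left(\frac{n\theta}2-\frac\theta2-\frac{\theta^2}4-\frac\beta2\right)
\quad\text{and}\quad e^{n\theta/2-nI(\theta)}=e^{-m}\left(\frac{\theta e^\theta}b\right)^n.
\]
Substituting these in~\eqref{eq:depois} gives~\eqref{eq:main}.
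\end{proof}

\section{Subcritical case: $\theta<1$}

Below the transition, the only correction to the first moment comes from short alternating cycles.

\begin{proof}[\bf End of the proofs of Theorems~\ref{t:main} and~\ref{t:gnp}]
Suppose that $\theta$ has a limit less than $1$. Fix a perfect matching $\cM$. Add to it either each other pair independently with probability $p=\theta/n$, or a uniformly random set of $m-n/2=\theta n/2$ other pairs. Let $Z$ be the number of perfect matchings of the resulting graph. In the respective models, double counting gives
\begin{equation}\label{eq:plant}
P(n,p)=(n-1)!!\,p^{n/2}\,\ex\frac1Z,\qquad M(n,m)=(n-1)!!\binom{N-n/2}{\theta n/2}\ex\frac1Z.
\end{equation}
In both models, $i$ given pairs outside $\cM$ are all present with probability at most $((\theta+o(1))/n)^i$. For fixed $i$ this probability is $(\theta^i+o(1))/n^i$.

There are $(n/2)(n/2-1)\cdots(n/2-i+1)\,2^i/(2i)$ possible $\cM$-alternating cycles of length $2i$, for each $i\ge2$. If two distinct alternating cycles meet, one of them contains an alternating path which joins two vertices of the other and has no edge or internal vertex on it. Such a path has $r$ edges in $\cM$ and $r+1$ outside, for some $r\ge0$. The expected number of these configurations is at most
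\[
\sum_{i\ge2}\sum_{r\ge0}\frac{(\theta+o(1))^{i+r+1}(2i)^2}{2i\,n}=O(1/n).
\]
So with probability $1-o(1)$ the alternating cycles are disjoint, and $Z=2^X$, where $X$ is their number.

By the method of moments, the numbers of alternating cycles of fixed lengths $2i$ are asymptotically independent Poisson variables with means $\theta^i/2i$. The expected numbers of longer ones decay geometrically. Hence
\[
\ex\frac1Z\sim\exp\bigg(-\frac12\sum_{i\ge2}\frac{\theta^i}{2i}\bigg)=(1-\theta)^{1/4}e^{\theta/4}.
\]
Both formulae now follow from~\eqref{eq:plant}, because $(n-1)!!\sim\sqrt2(n/e)^{n/2}$ and, when $\theta n\to\infty$,
\[
\binom{N-n/2}{\theta n/2}\sim\frac{(en/\theta)^{\theta n/2}e^{-\theta-\theta^2/4}}{\sqrt{\pi\theta n}}.
\]

It remains to consider $\theta\to1$. The probabilities $P(n,p)$ and $M(n,m)/\binom Nm$ increase with $p$ and $m$ respectively. Their exponential rates, now known for $\theta\ne1$, extend continuously to $\theta=1$. This gives the last statement of each theorem.
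\end{proof}

\section{General matching number}

This section proves Theorem~\ref{t:ldp}. Here $p=c/n$, $n$ has either parity, and $\df(G)=|V(G)|-2\nu(G)$.

Consider a bipartite graph with sides $A$ and $D$, and write $N(S)$ for the set of neighbours of $S\subseteq A$. The graph has {\em positive surplus} if $|N(S)|>|S|$ for every nonempty $S\subseteq A$. A {\em frame} of a graph $G$ is a partition $(A,D,C,Z)$ of its vertices such that
\begin{itemize}
\item no edge lies inside $D$ or joins $D$ to $C$;
\item $G[C]$ has a perfect matching;
\item the bipartite graph between $A$ and $D$ has positive surplus.
\end{itemize}
By Hall's theorem, $\df(G-Z)=|D|-|A|$, so $\df(G)$ is within $|Z|$ of this number. If $Z$ is empty, then $D$ is the set of vertices missed by some maximum matching and $A$ is its neighbourhood. So a graph has at most one frame with $Z$ empty.

\begin{lem}\label{l:frame}
A graph with no $r+1$ vertex-disjoint cycles has a frame with $|Z|\le2r$.
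\end{lem}

\begin{pf}
The Gallai--Edmonds theorem~\cite{LP} gives a partition $(A_0,D_0,C_0)$ with the following properties: $G[C_0]$ has a perfect matching; no edge joins $D_0$ to $C_0$; each component of $G[D_0]$ has a perfect matching after any one of its vertices is deleted; and $A_0$ can be matched into distinct components of $G[D_0]$. Each nontrivial component contains a cycle, so there are at most $r$ of them. Put one vertex of each in $Z$, and put their other vertices, together with $C_0$, in $C$.

Let $D_1$ be the set of isolated vertices of $G[D_0]$, and take neighbourhoods in $D_1$. Choose a maximal set $S\subseteq A_0$ among those maximising $|S|-|N(S)|$. This maximum is at most $r$. Every $X\subseteq N(S)$ has at least $|X|$ neighbours in $S$, since otherwise removing them from $S$ would increase $|S|-|N(S)|$. So $N(S)$ can be matched into $S$. Put the matched vertices in $C$ and the rest of $S$ in $Z$. By maximality, the graph between $A=A_0\setminus S$ and $D=D_1\setminus N(S)$ has positive surplus.
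\end{pf}

Let $H(u,w)$ be the probability of positive surplus when $|A|=u$, $|D|=w$ and each edge is present independently with probability $p$. For even $k$, put
\[
W(u,w,k)=\frac{q^{\binom w2+wk}\,P(k,p)\,H(u,w)}{u!\,w!\,k!}.
\]
The expected number of frames of $\cG(n,p)$ with sizes $(u,w,k,z)$ is $n!\,W(u,w,k)/z!$.

As with cores, we first impose a minimum degree condition. For $w\ge2$, let $\cB(u,w)$ be the above bipartite graph conditioned on all degrees in $A$ being at least $2$, and let $\pi(u,w)$ be the probability that it has positive surplus. Thus
\[
H(u,w)=\pr({\rm Bin}(w,p)\ge2)^u\,\pi(u,w).
\]
Suppose that $u/n\to\alpha$, $w/n\to\delta\ge\alpha$ and $z=n-u-w-k=o(n)$. For $\delta>0$, Theorem~\ref{t:gnp} and Stirling's formula give
\begin{equation}\label{eq:W}
n!\,W(u,w,k)/z!=\pi(u,w)\,e^{nF_c(\alpha,\delta)+o(n)}.
\end{equation}
For $\delta=0$ the left side is at most $e^{nF_c(0,0)+o(n)}$, with equality if $u=0$.

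In a graph with positive surplus, call a nonempty set $S\subseteq A$ {\em tight} if $|N(S)|=|S|+1$. If $S$ and $S'$ are tight and their neighbourhoods meet, then $|N(S)\cap N(S')|\ge|S\cap S'|+1$, so $S\cup S'$ is tight. Hence the maximal tight sets have disjoint neighbourhoods. Adding to $A$ a vertex of degree at least $2$ destroys positive surplus if and only if all its neighbours lie in one of these neighbourhoods.

\begin{lem}\label{l:typical}
Let $u/n\to\alpha$ and $w/n\to\delta$, where $0<\alpha\le\delta$.
\begin{itemize}
\item[(a)] If $\pi(u,w)=e^{-o(n)}$, then~\eqref{eq:adm} holds.
\item[(b)] If~\eqref{eq:adm} holds, then $\pi(u',w)=e^{-o(n)}$ for some $u'\le u$ with $u'=u-o(n)$.
\end{itemize}
\end{lem}

\begin{pf}
The vertices of $A$ choose their neighbourhoods independently. So $\cB(u,w)$ converges locally, in probability, to the unimodular two-type Galton--Watson tree with the following degrees. In $A$ they are truncated Poisson, with generating function $\phi(z)=f(c\delta z)/f(c\delta)$. In $D$ they are Poisson with mean $\mu=\alpha\phi'(1)/\delta$. For graphs with this limit, \cite[Theorem~3]{BLS} states that
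\[
1-\frac\nu u\to\max_{0\le y\le1}\Big(\phi(1-e^{-\mu y})-\frac\delta\alpha\big(1-e^{-\mu y}-\mu ye^{-\mu y}\big)\Big).
\]
With $z=1-e^{-\mu y}$, the function maximised is $\phi(z)-(\delta/\alpha)(z+(1-z)\log(1-z))$. It vanishes at $z=0$ and decreases for $z>1-e^{-\mu}$. So $\nu/u\to1$ if and only if~\eqref{eq:adm} holds. Changing one neighbourhood changes $\nu$ by at most $1$, so if~\eqref{eq:adm} fails, Azuma's inequality gives $\pi(u,w)\le\pr(\nu=u)=e^{-\Omega(n)}$. This proves~(a).

For (b), let $A'\subseteq A$ be maximal subject to having positive surplus. Each vertex of $A\setminus A'$ has all its neighbours in $N(S)$ for some maximal tight $S\subseteq A'$; assign it to $S$. A matching covers at most $|S|+1$ of the vertices that lie in $S$ or are assigned to it. If some vertex is assigned to $S$, then that vertex, $S$ and $N(S)$ together have $2|S|+2$ vertices and span at least as many edges, and hence a cycle. Therefore $\nu-|A'|$ is at most the maximum number of disjoint cycles. This is $o(n)$ in probability, as the expected number of cycles of each fixed length is bounded. So for some $u'=u-o(n)$ we have $\pr(|A'|\ge u')\ge1/2$, and then $\binom u{u'}\pi(u',w)\ge1/2$.
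\end{pf}

When~\eqref{eq:adm} fails we do not need the value of $\pi(u,w)$. We show instead that there is a large tight set, and that moving it to $C$ gives frames which are at least as likely.

\begin{lem}\label{l:merge}
Let $0<\eps<1$, $u\le n$ and $w\ge2$. If $\pi(u,w)\le e^{-\eps n}$, then
\[
W(u,w,k)\le\frac4\eps\sum_{\eps w/4\le i+1\le\min\{u+1,w\}}W(u-i,\,w-i-1,\,k+2i).
\]
\end{lem}

\begin{pf}
We may assume that $\pi(u,w)>0$. In any bipartite graph, the subsets of $A$ with positive surplus are the independent sets of a matroid, the hypergraphic matroid of Lorea~\cite{Lo}. In any matroid, the proportion of $u$-sets that are independent is log-concave in $u$. This is Mason's conjecture, proved in~\cite{ALOV} and~\cite{BH}. Apply it with $D$ fixed and $|A|\to\infty$, letting the empirical distribution of the neighbourhoods tend to the law of one neighbourhood in $\cB(u,w)$. In the limit we find that $\pi(\cdot,w)$ is log-concave. As $\pi(0,w)=1$,
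\[
\frac{\pi(u+1,w)}{\pi(u,w)}\le\pi(u,w)^{1/u}\le e^{-\eps}\le1-\frac\eps2.
\]

Condition $\cB(u,w)$ on positive surplus, and let $\xi$ be the maximum of $|N(S)|/w$ over tight sets $S$, or $0$ if there are none. A new vertex has at least two neighbours, so it destroys positive surplus with probability at most $\sum_S(|N(S)|/w)^2\le\xi$, the sum being over maximal tight sets. Hence $\ex\xi\ge\eps/2$, and $\xi\ge\eps/4$ with probability at least $\eps/4$.

Let $S$ be a maximal tight set of size $i$, and put $w'=w-i-1$. Deleting $S$ and $N(S)$ leaves a graph with positive surplus, since no larger set is tight. Therefore, summing over the range in the statement,
\begin{equation}\label{eq:Hsplit}
H(u,w)\le\frac4\eps\sum_i\binom ui\binom w{i+1}H(i,i+1)\,q^{iw'}H(u-i,w').
\end{equation}

Now put $k'=k+2i$. By uniqueness, $(k'+1)!\,W(i,i+1,k)$ is the probability that $\cG(k'+1,p)$ has a frame with sizes $(i,i+1,k,0)$. Such a graph has a matching that misses only one vertex, an event of probability at most $(k'+1)P(k',p)$. So
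\[
W(i,i+1,k)\le P(k',p)/k'!.
\]
The lemma follows from this,~\eqref{eq:Hsplit} and the identity
\[
\binom w2+wk+iw'=\binom{i+1}2+(i+1)k+\binom{w'}2+w'k'+w'.\qedhere
\]
\end{pf}

\begin{proof}[\bf Proof of Theorem~\ref{t:ldp}]
Write $G=\cG(n,c/n)$. The set $\cR_c$ is compact and contains $(0,x)$ for every $x\in[0,1]$, and $F_c$ is continuous on it. So $J_c$ is finite and lower semicontinuous.

For the lower bound, take $(\alpha,\delta)\in\cR_c$. Choose $u=\alpha n+o(n)$ and $w=\delta n+o(n)$ so that $k=n-u-w$ is even and nonnegative. If $\alpha=0$, take $u=0$. Otherwise, use Lemma~\ref{l:typical}(b) to arrange that $\pi(u,w)=e^{-o(n)}$, decreasing $u$ by one if parity requires it. By the uniqueness of frames and~\eqref{eq:W},
\[
\pr(\df(G)=w-u)\ge n!\,W(u,w,k)=e^{nF_c(\alpha,\delta)+o(n)}.
\]

For the upper bound, since $[0,1]$ is compact, it suffices to show for each $x$ that
\begin{equation}\label{eq:upper}
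\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log\pr\big(|\df(G)-xn|\le\eps n\big)\le-J_c(x).
\end{equation}
Fix $\eps$. If $G$ has more than $\eps n$ disjoint cycles, then $r=\lceil\eps n/2\rceil$ of them have length at most $2/\eps$. This has probability at most $O(1)^r/r!=n^{-\Omega(n)}$. Otherwise Lemma~\ref{l:frame} gives a frame with $|Z|\le2\eps n$. Bound the probability of such a frame by the expected number, and apply Lemma~\ref{l:merge} repeatedly to every term with $w>\eps n$ and $\pi(u,w)\le e^{-\eps n}$.

Each application decreases $w$ by at least $\eps^2n/4$, so there are at most $4/\eps^2$ rounds. Each also decreases $w-u$ by one, increases $z=n-u-w-k$ by one, and costs a factor polynomial in $n$. Hence
\[
\pr\big(|\df(G)-xn|\le\eps n\big)\le n^{-\Omega(n)}+n^{O(1)}\max\frac{n!\,W(u,w,k)}{z!},
\]
where the maximum is over triples with $u\le w$, $0\le z\le3\eps n$ and $|w-u-xn|\le4\eps n$, such that $w\le\eps n$ or $\pi(u,w)>e^{-\eps n}$.

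Let $\eps\to0$ and $n\to\infty$ along a diagonal sequence that attains the left side of~\eqref{eq:upper}, with $n$ so large that the first term and the polynomial factor are negligible. Pass to a subsequence on which the maximising triples satisfy $u/n\to\alpha$ and $w/n\to\delta$. Then $\delta-\alpha=x$. Moreover $(\alpha,\delta)\in\cR_c$, trivially if $\alpha=0$ and by Lemma~\ref{l:typical}(a) otherwise. By~\eqref{eq:W}, the left side of~\eqref{eq:upper} is at most $F_c(\alpha,\delta)\le-J_c(x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant, Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids, {\em Proc. Amer. Math. Soc.} {\bf 152} (2024).

\bibitem{BCK} M.~Behrisch, A.~Coja-Oghlan and M.~Kang, Local limit theorems for the giant component of random hypergraphs, {\em Combin. Probab. Comput.} {\bf 23} (2014).

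\bibitem{BCM} E.A.~Bender, E.R.~Canfield and B.D.~McKay, The asymptotic number of labeled connected graphs with a given number of vertices and edges, {\em Random Structures Algorithms} {\bf 1} (1990).

\bibitem{BC} C.~Bordenave and P.~Caputo, Large deviations of empirical neighborhood distribution in sparse random graphs, {\em Probab. Theory Related Fields} {\bf 163} (2015).

\bibitem{BLS} C.~Bordenave, M.~Lelarge and J.~Salez, Matchings on infinite graphs, {\em Probab. Theory Related Fields} {\bf 157} (2013), 183--208.

\bibitem{BH} P.~Br\"and\'en and J.~Huh, Lorentzian polynomials, {\em Ann. of Math.} {\bf 192} (2020).

\bibitem{DPR} S.~Dovgal, \'E.~de Panafieu and V.~Ravelomanana, Exact enumeration of satisfiable 2-SAT formulae, arXiv:2108.08067.

\bibitem{ER} P.~Erd\H os and A.~R\'enyi, On the existence of a factor of degree one of a connected random graph, {\em Acta Math. Acad. Sci. Hungar.} {\bf 17} (1966).

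\bibitem{FP} A.~Frieze and B.~Pittel, Perfect matchings in random graphs with prescribed minimal degree, in {\em Mathematics and Computer Science III}, Trends in Mathematics, Birkh\"auser, Basel, 2004, 95--132.

\bibitem{GKSS} M.~Glasgow, M.~Kwan, A.~Sah and M.~Sawhney, A central limit theorem for the matching number of a sparse random graph, arXiv:2402.05851.

\bibitem{KS} R.M.~Karp and M.~Sipser, Maximum matchings in sparse random graphs, in {\em Proc. 22nd IEEE Symposium on Foundations of Computer Science}, 1981.

\bibitem{KSW} G.~Kemkes, C.M.~Sato and N.~Wormald, Asymptotic enumeration of sparse 2-connected graphs, {\em Random Structures Algorithms} {\bf 43} (2013).

\bibitem{Lo} M.~Lorea, Hypergraphes et matro\"\i des, {\em Cahiers Centre \'Etudes Rech. Op\'er.} {\bf 17} (1975).

\bibitem{LP} L.~Lov\'asz and M.D.~Plummer, {\em Matching Theory}, North-Holland, 1986.

\bibitem{MR} C.L.~Mallows and J.~Riordan, The inversion enumerator for labeled trees, {\em Bull. Amer. Math. Soc.} {\bf 74} (1968).

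\bibitem{PGW} X.~P\'erez-Gim\'enez and N.~Wormald, Asymptotic enumeration of strongly connected digraphs by vertices and edges, {\em Random Structures Algorithms} {\bf 43} (2013).

\bibitem{PW1} B.~Pittel and N.C.~Wormald, Asymptotic enumeration of sparse graphs with a minimum degree constraint, {\em J. Combin. Theory Ser. A} {\bf 101} (2003).

\bibitem{PW2} B.~Pittel and N.C.~Wormald, Counting connected graphs inside-out, {\em J. Combin. Theory Ser. B} {\bf 93} (2005).

\end{thebibliography}
\end{document}
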